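\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}[2]{\mathrm D(#1\|#2)}

\title{\textbf{Ranking Experiments under Convex Sampling Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare experiments when a decision maker chooses when to stop and the cost of sampling is convex in the number of observations. At large budgets, the generic ranking depends on the cost function only through its exponential growth rate $\gamma$: one experiment is more valuable than another in every decision problem if and only if its R\'enyi divergences exceed explicit \emph{$\gamma$-truncations} of the other's. These orders are nested. They run from the Kullback--Leibler order of Li and Liu at $\gamma=0$ to the large-sample Blackwell order of Mu, Pomatto, Strack, and Tamuz at $\gamma=\infty$. At both ends, we extend the characterization to \emph{dynamic sources}, where the decision maker chooses what to observe and signals may depend on the whole history. These include menus of experiments and controlled hidden Markov models. We also characterize the problem-by-problem ranking under small exponential costs. The large-budget results rest on an exact reproduction theorem that controls the entire tail of the stopping time.
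\end{abstract}

\section{Introduction}

Blackwell (1951, 1953) ranked experiments by their value in all decision problems. When an experiment can be repeated many times, the ranking depends on how the repetitions are paid for, and two polar cases are understood. If the number of observations is capped, experiments are ranked by their R\'enyi divergences of all orders (Mu, Pomatto, Strack, and Tamuz, 2021, henceforth MPST). If only the expected number is constrained, they are ranked by their Kullback--Leibler (KL) divergences alone (Li and Liu, 2026, henceforth LL).

Many sampling technologies lie between these cases. A clinical trial can be prolonged, but each new patient is harder to recruit than the last. A product launch can wait for more data, but the cost of waiting compounds. In addition, the investigator often chooses among several tests, and successive results are correlated. LL leave open how to rank experiments under convex costs, and how to rank sets of experiments under adaptive choice. This paper takes up both questions.

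Let $c(T)$ be the cost of $T$ observations. Following LL, we say that $F$ \emph{large-budget dominates} $G$ if, once the budget for expected cost is large enough, $F$ is at least as valuable as $G$ in every decision problem. Our first main result, Theorem~\ref{thm:rank}, characterizes this order for any finite number of states and any convex cost with a growth rate
\[
\gamma=\lim_{t\to\infty}t^{-1}\log c(t)\in[0,\infty].
\]
Generically, $F$ dominates $G$ if and only if each R\'enyi divergence of $F$ exceeds the corresponding \emph{$\gamma$-truncated} divergence of $G$. With two states and $0<\gamma<\infty$, the truncation of the order-$s$ divergence $\mathrm D_s$ is
\begin{equation}\label{eq:binary}
\mathrm D_s^\gamma(G_i\|G_j)=
\begin{cases}
\min\bigl\{\mathrm D_s(G_i\|G_j),\ \frac{s}{1-s}\gamma\bigr\}, & \frac12\le s<1,\\[6pt]
\displaystyle\max_{P:\ \KL{P}{G_i}\le\gamma}\bigl\{\KL{P}{G_j}-\tfrac{s}{s-1}\KL{P}{G_i}\bigr\}, & s>1.
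\end{cases}
\end{equation}
Every subexponential cost gives the KL order, and every sufficiently steep exponential cost gives the R\'enyi order.

The two lines of \eqref{eq:binary} correspond to two kinds of rare samples. Orders below one measure how often a sample is inconclusive, and orders above one measure how often it is exceptionally convincing. Under a cap, $F$ must match $G$ in both respects. With endogenous stopping, $F$ can make up a deficit on a rare sample by taking more observations. This is affordable when the probability of the sample falls fast enough relative to the growth of the cost, so the comparison is cut off at a level set by $\gamma$.

Our second result, Theorem~\ref{thm:small}, ranks experiments problem by problem when the cost is $\kappa c(T)$ and $\kappa$ is small. LL show that this order generically agrees with large-budget dominance when $c$ is linear. The agreement ends when $\gamma$ is positive. With two states, the small-cost order is then represented by one number, which tends to the smaller KL divergence as $\gamma\to0$ and to Chernoff information as $\gamma\to\infty$.

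Our third result, Theorem~\ref{thm:dynamic}, drops independent sampling. A \emph{dynamic source} lets the decision maker select an instrument at each date, and the distribution of the signal may depend on all earlier instruments and signals. We require only that long-run divergence rates exist and do not depend on the history. Such sources are ranked by weighted KL rates under every subexponential convex cost, and by R\'enyi rates under caps and superexponential costs. For menus, it is enough that for each divergence \emph{some} member of the first menu beats the whole second menu, with a uniform margin. That member may vary with the divergence.

The sufficiency parts of Theorems~\ref{thm:rank} and~\ref{thm:dynamic} follow from our main technical result, Theorem~\ref{thm:reproduce}. Under the relevant divergence inequalities, any bounded policy for $G$ with stopping time $T$ can be reproduced exactly by a policy for $F$ with stopping time $N$ such that
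\[
\E_i^Fc(N)\le\rho\,\E_i^Gc(T)+C\qquad\text{in every state }i,
\]
where $\rho<1$ and $C$ do not depend on the policy. LL obtain a bound of this kind for linear costs by repeating independent attempts until one succeeds. A failed attempt wastes its observations, which an exponential cost penalizes heavily and a cap rules out. Our constructions instead assign failed samples to outcomes of the target that are likely enough to absorb them.

\subsection{Related literature}

The closest papers are LL and MPST. Farooq, Fritz, Haapasalo, and Tomamichel (2024) extend the MPST theorem to many states, and Haapasalo (2026) extends it further to general signals. Both use real-algebraic methods built on tensor powers of one experiment. The cases of Theorem~\ref{thm:rank} with a linear cost and with a cap are due to these four papers. Our proofs are probabilistic and do not invoke their theorems. For linear costs, LL allow unbounded likelihood ratios and obtain a sharp remainder, neither of which we pursue. We borrow their idea of proposing a state and an outcome, verifying the proposal with likelihood ratios, and calibrating the proposal probabilities. Theorem~\ref{thm:small} lies between their small-cost order and the order of Moscarini and Smith (2002).

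A second literature studies particular tests with restrictions on the tail of the stopping time. Lalitha and Javidi (2016) interpolate between the error exponents of fixed-sample and sequential tests. Poor (1998) studies change detection with an exponential delay penalty, and Clerico, Wegel, Azangulov, and Rebeschini (2026) study tests with time-dependent rewards. Large-budget dominance requires one threshold for all decision problems, so it involves every terminal experiment and not only error probabilities.

Adaptive choice among experiments goes back to Chernoff (1959). Hayashi (2009) derives the fixed-sample exponents for two hypotheses, and Wang and Wilde (2019) formulate conversions between pairs of channels. Hsu and Wang (2024) characterize sequential error exponents for menus, and Peng and Cheng (2026) study lower-order terms. With a fixed sample and three or more hypotheses, Nitinawarat, Atia, and Veeravalli (2013) bound the optimal adaptive exponent and point out the difficulty of determining it. Theorem~\ref{thm:dynamic} ranks menus without computing such exponents. Finally, Greenshtein (1996) and Renou and Venel (2024) compare dynamic information structures by garbling conditions. We ask only for dominance at large budgets, which reduces the comparison to inequalities between divergence rates.

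Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Sections~\ref{sec:rank} and~\ref{sec:dynamic} rank experiments and dynamic sources. Section~\ref{sec:reproduce} presents the reproduction theorem, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{A Motivating Example}\label{sec:example}

We revisit the labeling example of LL. The state is $0$ or $1$. A crowd label $G$ is correct with probability $0.75$. An expert label $F$ is blank with probability $0.9$, and is otherwise correct with probability $0.999$. LL show that the expert pool is better under a large budget on the expected number of labels, while the crowd pool is better in any given nontrivial problem with a large fixed sample.

Now suppose that each label costs $e^\gamma$ times as much as the previous one. For $s\in[0,1]$, let $d_E(s)=-\log\sum_xE_0(x)^{1-s}E_1(x)^s$. On $(0,\frac12]$ the curves $d_F$ and $d_G$ cross once, at $s_0\approx0.108$, where both are about $0.0538$. The expert pool is ahead to the left of $s_0$. Put
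\[
\gamma^*=\frac{d_F(s_0)}{1-s_0}\approx0.060 .
\]
Our results imply that the ranking reverses exactly at $\gamma^*$ (Appendix~\ref{app:other}). If $\gamma<\gamma^*$, the expert pool is at least as good in all decision problems once the budget is large. If $\gamma>\gamma^*$, this fails, and the crowd pool is strictly better at small costs in every problem in which information has value. The expert pool therefore keeps its advantage under any convex polynomial cost, but loses it when the marginal cost rises by more than about $6.2$ percent per label.

\section{Model}\label{sec:model}

\subsection{Environment}

There are $K\ge2$ states, forming a set $\Theta$. An \emph{experiment} $E=(E_i)_{i\in\Theta}$ consists of distributions with full support on a finite signal set. For the experiments being ranked, these distributions are distinct. The decision maker observes signals that are independent draws from $E_i$ in state $i$.

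A \emph{policy} $(T,Z)$ specifies a stopping time $T$, almost surely finite in each state, and a report $Z$ made at time $T$. Both may use independent randomization. The laws of $Z$ in the $K$ states form the policy's \emph{terminal experiment}. A \emph{decision problem} consists of a prior $\mu$, a finite action set, and payoffs $u(a,i)$. In a decision problem, the report is an action.

A \emph{cost} is a convex, strictly increasing function $c$ on $[0,\infty)$ with $c(0)=0$ whose \emph{growth rate} $\gamma=\lim_t t^{-1}\log c(t)\in[0,\infty]$ exists.

\subsection{Large-budget dominance}

Let $V_B(E;\mathcal D)$ be the supremum of expected payoffs in problem $\mathcal D$ over policies with $\sum_i\mu_i\E_i^Ec(T)\le B$.

\begin{definition}
$F$ \emph{large-budget dominates} $G$ under $c$ if there is $\bar B$ such that $V_B(F;\mathcal D)\ge V_B(G;\mathcal D)$ for all $\mathcal D$ and all $B\ge\bar B$. Dominance \emph{under caps} is defined in the same way with the constraint $T\le B$. We assign caps the growth rate $\gamma=\infty$.
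\end{definition}

With $c(t)=t$, this is the order of LL. Under caps, it is the order of MPST.

\subsection{Small-cost dominance}

Let $W_\kappa(E;\mathcal D)$ be the supremum of $\sum_i\mu_i\E_i^E[u(Z,i)-\kappa c(T)]$ over all policies, and let $V^*(\mathcal D)$ be the payoff under full information.

\begin{definition}
$F$ \emph{small-cost dominates} $G$ under $c$ if, for each $\mathcal D$, we have $W_\kappa(F;\mathcal D)\ge W_\kappa(G;\mathcal D)$ for all sufficiently small $\kappa>0$.
\end{definition}

\section{Ranking Experiments}\label{sec:rank}

\subsection{The ranking theorem}

Write $I_{ij}(E)=\KL{E_i}{E_j}$ for the KL divergence. Let $\Delta\subset\R^K$ be the probability simplex, with vertices $e_k$. Let $C_k$ be the cone of points
\[
\alpha^\beta=e_k+\sum_{j\ne k}\beta_j(e_k-e_j),\qquad\beta\ge0 .
\]
For $\alpha\in\Delta\cup\bigcup_kC_k$, define
\[
\psi_E(\alpha)=\log\sum_x\prod_jE_j(x)^{\alpha_j},\qquad d_E(\alpha)=|\psi_E(\alpha)|,\qquad w(\alpha)=|1-\max_j\alpha_j| .
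\]
The convex function $\psi_E$ is nonpositive on $\Delta$ and nonnegative on each $C_k$. The ratios $d_E(\alpha)/w(\alpha)$ are the multivariate R\'enyi divergences. All ratios below omit the vertices.

For a distribution $P$ on the signals, let $r^E(P)=(\KL{P}{E_j})_{j\in\Theta}$. A sample of size $n$ has empirical distribution $P$ with probability about $e^{-nr_j^E(P)}$ in state $j$. The Gibbs variational formula reads
\begin{equation}\label{eq:gibbs}
\psi_E(\alpha)=\max_P\{-\alpha\cdot r^E(P)\}.
\end{equation}

\begin{definition}[Truncated divergences]\label{def:trunc}
Let $0<\gamma<\infty$. For $\alpha\in\Delta$, set
\[
d_G^\gamma(\alpha)=\min\{d_G(\alpha),\ \gamma\max_j\alpha_j\}.
\]
For $\alpha\in C_k$, writing $r=r^G(P)$, set
\begin{equation}\label{eq:trunc}
d_G^\gamma(\alpha)=\max_P\ \min_{1\le t\le\max\{1,\,r_k/\gamma\}}\frac{-\alpha\cdot r^{(t)}}{t},
\qquad r_j^{(t)}=\max\{r_j,\ \gamma t-(\gamma-r_j)^+\}.
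\end{equation}
\end{definition}

To interpret \eqref{eq:trunc}, consider a policy that takes up to $n$ observations of $G$ and continues only while the sample resembles $P$. Its expected cost in state $j$ is about $e^{n(\gamma-r_j)^+}$. An imitator with the same budget can spend $tn$ observations on an event only if that event has probability at most $e^{-n[\gamma t-(\gamma-r_j)^+]}$ in state $j$. So $r^{(t)}$ lists the exponents she must attain if she takes $t$ times as long, and she picks the easiest $t$. Note that $r^{(1)}=r$, and that $r_k^{(t)}=r_k$ throughout the permitted range.

Define the \emph{conversion index}
\[
\rho_\gamma(F\to G)=\sup_\alpha\frac{d_G^\gamma(\alpha)}{d_F(\alpha)},\qquad
\rho_0(F\to G)=\max_{i\ne j}\frac{I_{ij}(G)}{I_{ij}(F)},\qquad
\rho_\infty(F\to G)=\sup_\alpha\frac{d_G(\alpha)}{d_F(\alpha)} .
\]
We abbreviate it to $\rho_\gamma$.

\begin{theorem}[Ranking of experiments]\label{thm:rank}
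Let $F$ and $G$ be experiments, and let $\gamma\in[0,\infty]$ satisfy $\rho_\gamma\ne1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ large-budget dominates $G$ under some cost with growth rate $\gamma$;
\item[(ii)] $F$ large-budget dominates $G$ under every cost with growth rate $\gamma$;
\item[(iii)] $\rho_\gamma<1$.
\end{enumerate}
For $\gamma=\infty$, they are also equivalent to dominance under caps.
\end{theorem}

The excluded case is a knife edge. If $\rho_\gamma=1$, then attaching to $F$ an arbitrarily weak independent signal with distinct distributions makes $\rho_\gamma<1$. Finiteness of the signal sets is only a convenience: Appendix~\ref{app:other} extends the theorem to all experiments with bounded log-likelihood ratios.

Necessity uses one family of policies for each part of Definition~\ref{def:trunc}. For the cones, it is the policy just described. For the simplex, we start from an inconclusive sample of $F$ and design a test for $G$ each of whose reports is, in some state, rarer than that sample. A policy for $F$ that imitates the test cannot stop on this sample, and cannot afford to continue. Appendix~\ref{app:necessity} gives the details. Sufficiency is the subject of Section~\ref{sec:reproduce}.

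\subsection{From KL to R\'enyi}

\begin{proposition}\label{prop:index}
The index $\rho_\gamma$ is nondecreasing in $\gamma\in[0,\infty]$. It converges to $\rho_0$ as $\gamma\downarrow0$, and equals $\rho_\infty$ for all sufficiently large finite $\gamma$. With two states, $d_G^\gamma/w$ is given by \eqref{eq:binary}.
\end{proposition}

Thus a pair with $\rho_0<1<\rho_\infty$ is ranked under mild exponential costs and unranked under steep ones. Without the constraint on $P$, the second line of \eqref{eq:binary} is the usual variational formula for the R\'enyi divergence (see Shayevitz, 2010).

\subsection{Small costs}

For a set $S$ of at least two states, let
\[
\chi_E(S)=\max_P\frac{\bigl(\gamma-\min_{j\in S}r_j^E(P)\bigr)^+}{\max_{j\in S}r_j^E(P)} .
\]
In a decision problem, call a nonempty subset of the prior's support \emph{undecided} if no action is optimal in all of its states. Information has value exactly when an undecided set exists.

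\begin{theorem}[Ranking at small costs]\label{thm:small}
Let $0<\gamma<\infty$. If information has value in $\mathcal D$, then as $\kappa\downarrow0$,
\begin{equation}\label{eq:small}
V^*(\mathcal D)-W_\kappa(E;\mathcal D)=\kappa^{1/(1+\chi)+o(1)},\qquad\chi=\max_{S\text{ undecided}}\chi_E(S).
\end{equation}
If $\chi_F(S)\ne\chi_G(S)$ for all $S$, then $F$ small-cost dominates $G$ if and only if $\chi_F(S)<\chi_G(S)$ for all $S$.
\end{theorem}

With two states, the single number $\gamma/\chi_E(\Theta)$ ranks all untied pairs. It tends to $\min\{I_{01},I_{10}\}$ as $\gamma\downarrow0$, since $P$ must then approach $E_0$ or $E_1$. It tends to the Chernoff information $\min_P\max_jr_j^E(P)$ as $\gamma\to\infty$. By contrast, large-budget dominance never ranks a pair whose two KL divergences are ordered in opposite directions. Table~\ref{tab} collects the criteria.

\begin{table}[ht]
\centering
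\caption{Generic criteria with two states}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Technology & Problem by problem & Uniformly over problems\\
\midrule
Linear cost & KL divergences (LL) & KL divergences (LL)\\
Growth rate $0<\gamma<\infty$ & $\gamma/\chi_E(\Theta)$ (Theorem~\ref{thm:small}) & Truncated R\'enyi (Theorem~\ref{thm:rank})\\
Fixed sample & Chernoff (Moscarini--Smith) & R\'enyi (MPST)\\
\bottomrule
\end{tabular}
\end{table}

\section{Ranking Dynamic Sources}\label{sec:dynamic}

A \emph{source} $E$ has finitely many instruments and signals. After a history $h$ of instruments and signals, instrument $\iota$ yields signal $x$ with probability $E_i(x\mid h,\iota)$ in state $i$. These probabilities are bounded away from zero. A policy now also chooses the instruments, and dominance is defined as before.

A deterministic $m$-step strategy $\sigma$ for choosing instruments after $h$ induces an experiment $E^{h,\sigma}$, whose outcome is the next $m$ signals. We call it an \emph{$m$-step block}. Let $d_E^m(\alpha;h)=\max_\sigma d_{E^{h,\sigma}}(\alpha)$.

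\begin{definition}\label{def:regular}
A source is \emph{regular} if there is a function $d_E$ such that
\begin{equation}\label{eq:regular}
\varepsilon_m:=\sup_{h,\alpha}\frac{|d_E^m(\alpha;h)/m-d_E(\alpha)|}{w(\alpha)}\longrightarrow0,
\end{equation}
and $d_E(\frac12e_i+\frac12e_j)>0$ for all $i\ne j$.
\end{definition}

The last condition says that any two states can be told apart at an exponential rate. Two leading classes satisfy \eqref{eq:regular}.

\begin{itemize}
\item In a \emph{menu} $\{E^\iota\}$, instrument $\iota$ gives an independent draw from $E^\iota$. Backward induction gives $\varepsilon_m=0$ and $d_E=\max_\iota d_{E^\iota}$.
\item In a \emph{controlled hidden Markov source}, an unobserved variable $\xi$ takes finitely many values and has a full-support initial law in each state. In state $i$, instrument $\iota$ moves it to $\xi'$ and emits $x$ with probability $M_i(\xi',x\mid\xi,\iota)>0$.
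\end{itemize}

\begin{proposition}\label{prop:hmm}
Every controlled hidden Markov source satisfies \eqref{eq:regular}.
\end{proposition}

For a regular source and $\alpha^\beta\in C_k$, define the \emph{weighted KL rate} $I_E(k,\beta)=\lim_{s\downarrow0}d_E(\alpha^{s\beta})/s$. Appendix~\ref{app:prelim} shows that the limit exists. For a menu, it equals $\max_\iota\sum_j\beta_jI_{kj}(E^\iota)$. Set
\[
\rho_0=\sup_{k,\ \beta\ne0}\frac{I_G(k,\beta)}{I_F(k,\beta)},\qquad\rho_\infty=\sup_\alpha\frac{d_G(\alpha)}{d_F(\alpha)} .
\]
For single experiments, these agree with the earlier definitions.

\begin{theorem}[Ranking of sources]\label{thm:dynamic}
Let $F$ and $G$ be regular sources, and let $\gamma\in\{0,\infty\}$ satisfy $\rho_\gamma\ne1$. Under any cost with growth rate $\gamma$, and under caps if $\gamma=\infty$, $F$ large-budget dominates $G$ if and only if $\rho_\gamma<1$.
\end{theorem}

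In particular, under the expected-sample budget of LL, menu $F$ dominates menu $G$ if
\[
\max_\iota\sum_{j\ne k}\beta_jI_{kj}(F^\iota)>\max_\iota\sum_{j\ne k}\beta_jI_{kj}(G^\iota)\qquad\text{for all $k$ and all nonzero }\beta\ge0,
\]
and only if the weak inequalities hold. Under caps, the comparison is between the upper envelopes of the members' R\'enyi divergences.

\section{Exact Reproduction}\label{sec:reproduce}

\subsection{The reproduction theorem}

\begin{theorem}[Exact reproduction]\label{thm:reproduce}
Let $c$ have growth rate $\gamma$. Suppose that $F$ and $G$ are experiments, or that they are regular sources and $\gamma\in\{0,\infty\}$. If $\rho_\gamma<1$, there are $\rho<1$ and $C<\infty$ with the following property. For every policy for $G$ with a bounded stopping time $T$, some policy for $F$ has the same terminal experiment and a stopping time $N$ with
\begin{equation}\label{eq:main}
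\E_i^Fc(N)\le\rho\,\E_i^Gc(T)+C\qquad\text{for every }i .
\end{equation}
If $\gamma=\infty$, then in addition $N\le\rho n+C$ whenever $T$ is bounded by $n$.
\end{theorem}

This gives sufficiency in Theorems~\ref{thm:rank} and~\ref{thm:dynamic}. Cutting a policy off at a late date does not raise its cost and changes its payoff arbitrarily little, so bounded policies approach $V_B(G;\mathcal D)$. Under any prior, their reproductions cost at most $\rho B+C$, which is at most $B$ once $B\ge C/(1-\rho)$. The same argument applies to caps.

\subsection{How the constructions work}

\paragraph{Step 1: Reduce to a relative error.}
It is enough to reproduce the \emph{record} of the policy for $G$, that is, its full history. Let $H$ be the law of the record. If every experiment within relative error $1/2$ of $H$ can be produced with an error of at most $H/4$, then a mixture of such policies produces $H$ exactly. The difficulty is that the error must be small relative to the probability of each record, however rare.

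\paragraph{Step 2: Absorb inconclusive samples.}
Let $0<\gamma<\infty$. When the sample of $F$ looks typical for a state, we report a record drawn for that state. When it looks typical for none, we stop if some class of records is much more likely than the sample in every state, and report a record from that class. If there is no such class, the inequalities on $\Delta$ imply that the policy for $G$ must itself continue on a comparable event. Its cost then covers ours.

\paragraph{Step 3: Supply the missing mass.}
Step 2 does not overproduce any record by much, but it can underproduce rare ones. We add the missing mass with tests that run on the same observations and override the report when they pass. The inequalities on the cones make these tests affordable in all states at once.

\paragraph{Step 4: Handle instruments and memory.}
For a dynamic source, Steps 2 and 3 may call for different instruments, so they cannot share observations. We instead build the record in blocks of growing length. For each block we guess the state, propose an outcome, and try to verify it. Upon failure, which is exponentially rare, we fill a longer block with a policy that overproduces each outcome by at most a subexponential factor. That policy comes from a discrete version of the comparison principle for Hamilton--Jacobi equations.

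\section{Concluding Remarks}\label{sec:conclusion}

The KL and R\'enyi orders are the endpoints of one nested family, indexed by the rate at which sampling costs grow. Apart from ties, no other feature of a convex cost affects the large-budget ranking of experiments. Both endpoints extend to adaptive choice and to dependent signals.

We have not characterized dominance between dynamic sources when $0<\gamma<\infty$. Our argument for that range runs two procedures on the same observations, and we do not know whether Definition~\ref{def:trunc} remains the right criterion when they need different instruments. We also do not treat the case $\rho_\gamma=1$, unbounded likelihood ratios, or costs without a growth rate.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blackwell, D. (1951): ``Comparison of Experiments,'' \emph{Proceedings of the Second Berkeley Symposium}, 93--102.

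Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

Chernoff, H. (1959): ``Sequential Design of Experiments,'' \emph{Annals of Mathematical Statistics}, 30, 755--770.

Clerico, E., T. Wegel, I. Azangulov, and P. Rebeschini (2026): ``Time-Sensitive Anytime-Valid Testing,'' arXiv:2605.06521.

Crandall, M. G., and P.-L. Lions (1984): ``Two Approximations of Solutions of Hamilton--Jacobi Equations,'' \emph{Mathematics of Computation}, 43, 1--19.

Csisz\'ar, I., and J. K\"orner (2011): \emph{Information Theory}, 2nd ed., Cambridge University Press.

Farooq, M. U., T. Fritz, E. Haapasalo, and M. Tomamichel (2024): ``Matrix Majorization in Large Samples,'' \emph{IEEE Transactions on Information Theory}, 70, 3118--3144.

Greenshtein, E. (1996): ``Comparison of Sequential Experiments,'' \emph{Annals of Statistics}, 24, 436--448.

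Haapasalo, E. (2026): ``Multivariate Majorization of Continuous Statistical Experiments,'' arXiv:2606.31296.

Hayashi, M. (2009): ``Discrimination of Two Channels by Adaptive Methods and Its Application to Quantum System,'' \emph{IEEE Transactions on Information Theory}, 55, 3807--3820.

Hsu, C.-Y., and I-H. Wang (2024): ``Tradeoffs among Action Taking Policies Matter in Active Sequential Multi-Hypothesis Testing: The Optimal Error Exponent Region,'' arXiv:2405.06554.

Lalitha, A., and T. Javidi (2016): ``Reliability of Sequential Hypothesis Testing Can Be Achieved by an Almost-Fixed-Length Test,'' arXiv:1605.04851.

Li, Z., and T. Liu (2026): ``Ranking Experiments under Sequential Sampling,'' arXiv:2608.19897.

Moscarini, G., and L. Smith (2002): ``The Law of Large Demand for Information,'' \emph{Econometrica}, 70, 2351--2366.

Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021): ``From Blackwell Dominance in Large Samples to R\'enyi Divergences and Back Again,'' \emph{Econometrica}, 89, 475--506.

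Nitinawarat, S., G. Atia, and V. V. Veeravalli (2013): ``Controlled Sensing for Multihypothesis Testing,'' \emph{IEEE Transactions on Automatic Control}, 58, 2451--2464.

Peng, C., and J. Cheng (2026): ``Beyond KL Divergence in Sequential Experiment Design,'' arXiv:2612.34882.

Platzman, L. K. (1980): ``Optimal Infinite-Horizon Undiscounted Control of Finite Probabilistic Systems,'' \emph{SIAM Journal on Control and Optimization}, 18, 362--380.

Poor, H. V. (1998): ``Quickest Detection with Exponential Penalty for Delay,'' \emph{Annals of Statistics}, 26, 2179--2205.

Renou, L., and X. Venel (2024): ``Comparing Experiments in Discounted Problems,'' arXiv:2405.16458.

Shayevitz, O. (2010): ``A Note on a Characterization of R\'enyi Measures and Its Relation to Composite Hypothesis Testing,'' arXiv:1012.4401.

Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8, 171--176.

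Wang, X., and M. M. Wilde (2019): ``Resource Theory of Asymmetric Distinguishability for Quantum Channels,'' \emph{Physical Review Research}, 1, 033169.

}

\clearpage
\part*{Appendix}
\appendix
\numberwithin{equation}{section}

\section{Preliminaries}\label{app:prelim}

Inequalities between vectors or measures are coordinatewise, and $|\beta|=\sum_j\beta_j$. The letters $b$ and $C$ denote small and large positive constants that may change from line to line. Neither they nor the $o(\cdot)$ terms depend on histories or on the policy being reproduced. All one-step signal probabilities are at least $e^{-\Lambda}$. We write $O=(O_i)$ for the terminal experiment of a policy for $F$.

\paragraph{Types.}
The \emph{type} of a sample is its empirical distribution. We use three standard facts (Csisz\'ar and K\"orner, 2011, Chapter 2). There are at most $(n+1)^C$ types of length $n$. Sequences of the same length and type are equally likely in each state. In state $j$, type $P$ has probability between $(n+1)^{-C}e^{-nr_j^E(P)}$ and $e^{-nr_j^E(P)}$. By the second fact, conditional on the type of the first $n$ signals, the behavior of any policy up to date $n$ has the same law in all states.

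\paragraph{Rates.}
Every experiment with distinct distributions, and every regular source, satisfies
\begin{equation}\label{eq:bounds}
b\,w(\alpha)\le d_E(\alpha)\le\Lambda w(\alpha).
\end{equation}
To see this, let $\alpha_k$ be the largest coordinate, so that $w(\alpha)=\sum_{j\ne k}|\alpha_j|$. The upper bound holds because one-step log-likelihood ratios are at most $\Lambda$ in absolute value. For the lower bound, choose $j\ne k$ with $|\alpha_j|\ge w(\alpha)/K$. Every experiment satisfies $d(\alpha)\ge2|\alpha_j|\,d(\frac12e_k+\frac12e_j)$. On $\Delta$ this follows from concavity and nonnegativity of $d$. On $C_k$, Jensen's inequality gives $d(\alpha)\ge|\alpha_j|I_{kj}$ and $I_{kj}\ge2d(\frac12e_k+\frac12e_j)$. For a source, apply these bounds to blocks and pass to the limit.

For a regular source, $d_E^m(\alpha^{s\beta};h)/s$ converges as $s\downarrow0$ to $\max_\sigma\sum_j\beta_jI_{kj}(E^{h,\sigma})$. Since \eqref{eq:regular} holds with $\varepsilon_m\to0$, the limit defining $I_E$ exists, and
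\begin{equation}\label{eq:klrate}
\Bigl|\frac1m\max_\sigma\sum_j\beta_jI_{kj}(E^{h,\sigma})-I_E(k,\beta)\Bigr|\le\varepsilon_m|\beta|,\qquad
b|\beta|\le I_E(k,\beta)\le d_E(\alpha^\beta).
\end{equation}
The last inequality is again Jensen's. By the definition of $I_E$ and \eqref{eq:bounds}, $\rho_0\le\rho_\infty<\infty$.

\paragraph{Records.}
A bounded policy is a mixture of finitely many deterministic rules for sampling and stopping, each followed by a randomized report. The bound \eqref{eq:main} is preserved by mixing. In proving Theorem~\ref{thm:reproduce}, we may therefore take the policy for $G$ to be deterministic and to report its record $z$. Let $T(z)$ be the length of $z$, and let $H$ be the terminal experiment. Call a tuple of probability distributions $\nu=(\nu_i)$ on records \emph{admissible} if $|\nu_i-H_i|\le H_i/2$ for all $i$.

\begin{lemma}[From relative error to exactness]\label{lem:exact}
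Suppose that for every admissible $\nu$ some policy for $F$ satisfies $|O_i-\nu_i|\le H_i/4$ for all $i$. Then a countable mixture of these policies has terminal experiment $H$.
\end{lemma}

\begin{proof}
Let $\epsilon^0=0$. For $n\ge1$, put $\nu^n=H-2\epsilon^{n-1}$, let $O^n$ be the output for $\nu^n$, and put $\epsilon^n=O^n-\nu^n$. Each $\epsilon_i^n$ has total mass zero and $|\epsilon_i^n|\le H_i/4$, so $\nu^{n+1}$ is admissible. The sum $\sum_{n\ge1}2^{-n}O^n=\sum_{n\ge1}2^{-n}(H-2\epsilon^{n-1}+\epsilon^n)$ telescopes to $H$.
\end{proof}

\begin{lemma}[Tilting]\label{lem:tilt}
Fix finitely many experiments $E^\sigma$, a state $k$, a number $r$, and a vector $x=(x_j)_{j\ne k}$. Suppose that $\max_\sigma d_{E^\sigma}(\alpha^\beta)\ge\beta\cdot x-r$ for all $\beta\ge0$. Then there are a probability vector $\pi$ and distributions $Q^\sigma$ with
\[
\sum_\sigma\pi_\sigma\KL{Q^\sigma}{E_k^\sigma}\le r,\qquad
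\sum_\sigma\pi_\sigma\,\E_{Q^\sigma}\log\frac{E_k^\sigma}{E_j^\sigma}\ge x_j\quad(j\ne k).
\]
\end{lemma}

\begin{proof}
The pairs $(r,x)$ for which the conclusion holds form a closed convex set. If the given pair lies outside it, strict separation yields $\lambda\ge0$ and $\beta\ge0$ with
\[
\max_{\sigma,Q}\Bigl\{\sum_j\beta_j\E_Q\log\frac{E_k^\sigma}{E_j^\sigma}-\lambda\KL{Q}{E_k^\sigma}\Bigr\}<\beta\cdot x-\lambda r .
\]
By continuity we may take $\lambda>0$, and by scaling $\lambda=1$. The left side is then $\max_\sigma d_{E^\sigma}(\alpha^\beta)$ by \eqref{eq:gibbs}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:reproduce} for $0<\gamma<\infty$}

Write $r(P)=r^G(P)$ and $f(Q)=r^F(Q)$, and fix $\rho\in(\rho_\gamma,1)$. Letting $\alpha$ approach a vertex along an edge of $\Delta$ shows that $\rho_0\le\rho_\gamma$. Hence $I_{kj}(G)<\rho I_{kj}(F)$ for all $j\ne k$.

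We will find $\gamma''<\gamma<\gamma'$ and reproduce $H$ with
\begin{equation}\label{eq:goal}
\E_j^Fe^{\gamma'N}\le CM_j,\qquad\text{where }M_j:=\E_j^Ge^{\gamma''T}\ge1 .
\end{equation}
This implies \eqref{eq:main}, because $c(t)=O(e^{\gamma't})$ and $e^{\gamma''t}=o(c(t))$. We may assume $T\ge n_0$ for a large constant $n_0$, chosen last. Indeed, padding the record to this length loses no information and multiplies $M_j$ by at most a constant.

\subsection{Two consequences of the divergence inequalities}

\begin{lemma}[Inconclusive samples]\label{lem:slow}
For every $Q$ and every state $j$, there are $t\in[0,C]$ and $P$ with
\[
t\,r(P)\le\rho f(Q),\qquad t(\gamma-r_j(P))\ge\gamma-\rho f_j(Q).
\]
\end{lemma}

\begin{proof}
Consider the set of $(R,y)\in\R^K\times\R$ such that $R\ge t\,r(P)$ and $y\le t(\gamma-r_j(P))$ for some $t\ge0$ and $P$. It is a convex cone, since $r$ is convex. The $G_l$ are distinct, so $\min_P\max_lr_l(P)>0$. Thus $t\le C\max_lR_l$, and the cone is closed.

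Suppose that $(\rho f(Q),\gamma-\rho f_j(Q))$ lies outside the cone. Then some functional $a\cdot R-\lambda y$, with $a\ge0$ and $\lambda\ge0$, is nonnegative on the cone and negative at this point. Normalize so that $\alpha=a+\lambda e_j\in\Delta$. The two conditions say that $\alpha\cdot r(P)\ge\lambda\gamma$ for all $P$, and that $\rho\,\alpha\cdot f(Q)<\lambda\gamma$. By \eqref{eq:gibbs} and $\lambda\le\alpha_j$,
\[
\rho\,d_F(\alpha)<\lambda\gamma\le\min\{d_G(\alpha),\gamma\alpha_j\}\le d_G^\gamma(\alpha),
\]
which contradicts $\rho>\rho_\gamma$.
\end{proof}

\begin{lemma}[Convincing samples]\label{lem:cert}
There is $\delta>0$ with the following property. For every $k$ and $P$, with $r=r(P)$, there are $t\in(0,C]$ and a distribution $Q\ge\delta F_k$ such that $v=tf(Q)$ and $g_j=(v_j-v_k)-(r_j-r_k)$ satisfy:
\begin{enumerate}
\item[(a)] either $Q=F_k$ or $v_k\le r_k-\delta$;
\item[(b)] $g_j\ge\delta$ for $j\ne k$;
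\item[(c)] $\gamma t\le g_j+\max\{\gamma,r_j\}-\delta$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $-\alpha\cdot r^{(t)}/t-\rho\,d_F(\alpha)$, with $\alpha\in C_k$ and $t$ in the range of \eqref{eq:trunc}. It is continuous, and concave in $\alpha$. It is convex in $1/t$: the term $r_k^{(t)}/t$ is linear in $1/t$, and every other $r_j^{(t)}/t$ is a maximum of two affine functions of $1/t$. For each $\alpha$, its minimum over $t$ is nonpositive. Sion's (1958) minimax theorem permits the exchange of a minimum and a supremum for a continuous convex--concave function when the minimizing variable ranges over a compact convex set. So one value $t_0$ satisfies
\[
\rho t_0\,d_F(\alpha^\beta)\ge\sum_{j\ne k}\beta_j\bigl(r_j^{(t_0)}-r_k\bigr)-r_k\qquad\text{for all }\beta\ge0 .
\]
With $t=\rho t_0$, Lemma~\ref{lem:tilt} gives $Q$ such that $v_k\le r_k$ and
\[
g_j\ge r_j^{(t_0)}-r_j=\bigl(\gamma t_0-\max\{\gamma,r_j\}\bigr)^+ .
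\]
This also holds for $j=k$, where both sides vanish. Since $t_0\ge1$, we have $g_j\ge0$, and (c) holds with $(1-\rho)\gamma$ in place of $\delta$.

Now let $\varepsilon=(1-\rho)/2$ and let $\eta>0$ be small. Put $\zeta=1$ if $v_k\le\eta$, and $\zeta=\eta$ otherwise. Replace $t$ by $t+\varepsilon$, and replace the measure $tQ$ by $(1-\zeta)tQ+(\varepsilon+\zeta t)F_k$. In the first case the new $Q$ is $F_k$. In the second, convexity shows that $v_k$ falls by at least $\eta^2$.

The difference $v_j-v_k=t\,\E_Q\log(F_k/F_j)$ is linear in $tQ$. Hence each $g_j$ with $j\ne k$ rises by $\varepsilon I_{kj}(F)+O(\sqrt\eta)$, where we use Pinsker's inequality in the first case. The left side of (c) rises by only $(1-\rho)\gamma/2$. Taking $\eta$ and then $\delta$ small proves all the claims.
\end{proof}

\subsection{A policy that does not overproduce}

Choose $\varepsilon_1>0$ such that
\begin{equation}\label{eq:gap}
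I_{kj}(G)+2\varepsilon_1\le\rho\,(I_{kj}(F)-\varepsilon_1)\qquad(j\ne k).
\end{equation}
Call a type $Q$ of $F$ \emph{$k$-typical} if $f_k(Q)<\delta_0$. We take $\delta_0>0$ so small that no type is typical for two states, and every $k$-typical type has $\E_Q\log(F_k/F_j)\ge I_{kj}(F)-\varepsilon_1$. Put $\delta_1=(1-\rho)\delta_0/4$.

Call a record $z$ \emph{$k$-ordinary} if, for every $j\ne k$ and $n_0\le m\le T(z)$, the log-likelihood ratio of its first $m$ signals for $k$ against $j$ is at most $m(I_{kj}(G)+\varepsilon_1)$. By the strong law, the $H_k$-probability of these records tends to one as $n_0\to\infty$, uniformly over policies. A \emph{class} is the set of all records with a given length and type.

Fix an admissible $\nu$. The \emph{base policy} first draws, for each $k$, a record $Z_k$ from $\nu_k$ conditioned on being $k$-ordinary. For large $n_0$, the law of $Z_k$ is at most $2H_k$. At each date $s\ge n_0$, let $Q_s$ be the type of the sample so far. There are two ways to stop.
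\begin{enumerate}
\item If $Q_s$ is $k$-typical and $s\ge\rho T(Z_k)$, report $Z_k$.
\item If $Q_s$ is typical for no state, and some class $W$ satisfies $e^{-sf_l(Q_s)}\le e^{-\delta_1s}H_l(W)$ for all $l$, pick one such class and report a uniformly drawn member.
\end{enumerate}

\paragraph{Output.}
Fix a state $i$ and a record $z$. Rule 1 with $k=i$ reports $z$ with probability at most $\Prob(Z_i=z)$. Rule 1 with $k\ne i$ requires $Z_k=z$, which has probability at most $2H_i(z)e^{T(z)(I_{ki}(G)+\varepsilon_1)}$. By \eqref{eq:gap}, it also requires the likelihood ratio of the sample for $k$ against $i$ to reach $e^{T(z)(I_{ki}(G)+2\varepsilon_1)}$. That ratio is a nonnegative martingale with mean one in state $i$. By the maximal inequality, this case contributes at most $2e^{-\varepsilon_1n_0}H_i(z)$. Rule 2 contributes at most $\sum_{s\ge n_0}(s+1)^Ce^{-\delta_1s}H_i(z)$. Thus
\begin{equation}\label{eq:base}
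O_i\le\nu_i+\eta H_i,\qquad\text{where }\eta\to0\text{ as }n_0\to\infty .
\end{equation}

\paragraph{Duration on typical samples.}
Let $N_0$ be the stopping time of the base policy. Fix a state $j$ and a date $s\ge n_0$, and put $m=\lfloor s/\rho\rfloor$. If $N_0>s$ and $Q_s$ is $k$-typical, then $T(Z_k)>m$. For $j\ne k$, changing measure on the first $m$ signals of $G$ and the first $s$ signals of $F$ gives
\[
\Prob(T(Z_k)>m)\le2e^{m(I_{kj}(G)+\varepsilon_1)}\Prob_j^G(T>m),\qquad
\Prob_j^F(Q_s\text{ is $k$-typical})\le e^{-s(I_{kj}(F)-\varepsilon_1)} .
\]
The draw $Z_k$ is independent of the sample. By \eqref{eq:gap},
\begin{equation}\label{eq:tail1}
\Prob_j^F(N_0>s,\ Q_s\text{ is $k$-typical})\le2\,\Prob_j^G(T>s/\rho)\le2M_je^{-\gamma''s/\rho}.
\end{equation}
For $j=k$ this bound is immediate.

\paragraph{Duration on other samples.}
Let $Q$ be a type of length $s$ that is typical for no state and does not trigger rule 2. All coordinates of $f(Q)$ are at least $\delta_0$, so Lemma~\ref{lem:slow} gives $t\le C$ and $P$ with
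\[
t\,r(P)\le f(Q)-4\delta_1\one,\qquad t(\gamma-r_j(P))\ge\gamma-f_j(Q)+4\delta_1 .
\]
Let $n=\lfloor ts\rfloor$, and consider the sequences of $n$ signals of $G$ with a given type nearest to $P$. Divide them into cells: one for $T>n$, and one for each class in which the policy has stopped by date $n$. There are polynomially many cells, and the sequences are equally likely. So the largest cell has probability at least $e^{-str_l(P)-o(s)}$ in every state $l$ simultaneously.

If this cell corresponded to a class $W$, then for large $n_0$ we would have $H_l(W)\ge e^{-sf_l(Q)+\delta_1s}$ for all $l$, and rule 2 would apply. The cell is therefore the one with $T>n$, and
\[
M_j\ge e^{\gamma''n-str_j(P)-o(s)}\ge e^{s(\gamma'-f_j(Q)+\delta_1)},
\]
provided that $\gamma'$ and $\gamma''$ are close enough to $\gamma$. Summing over types,
\begin{equation}\label{eq:tail2}
\Prob_j^F(N_0>s,\ Q_s\text{ is typical for no state})\le(s+1)^CM_je^{-(\gamma'+\delta_1)s}.
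\end{equation}
We also take $\gamma'<\gamma''/\rho$. Then \eqref{eq:tail1} and \eqref{eq:tail2} give $\E_j^Fe^{\gamma'N_0}\le CM_j$. In particular, the base policy stops almost surely.

\subsection{Supplying the missing mass}

By \eqref{eq:base}, the measure $D_k=\nu_k+\eta H_k-O_k$ has total mass $\eta$ and satisfies $0\le D_k\le2H_k$.

Fix $k$ and a record $z$ of length $n$ and type $P$. Take $(t,Q)$ from Lemma~\ref{lem:cert}, and write $r=r(P)$, $f=f(Q)$, and $U=\lceil tn\rceil$. For a small $\varepsilon>0$, the \emph{test for $(k,z)$} observes signals $X_1,X_2,\ldots$ of $F$ as long as
\begin{equation}\label{eq:tube}
\Bigl|\sum_{m\le s}\log\frac{Q(X_m)}{F_j(X_m)}-sf_j\Bigr|\le L+\varepsilon s\qquad\text{for every }j .
\end{equation}
It passes, and stops, if \eqref{eq:tube} holds for all $s\le U$. The increments are uniformly bounded because $Q\ge\delta F_k$. By Hoeffding's inequality and a union bound over $s$, one constant $L=L(\varepsilon)$ makes every such test pass with probability at least $1/2$ when the signals are drawn from $Q$.

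By a change of measure from $Q$, in state $j$ the test survives through date $s$ with probability at most $e^{L-s(f_j-\varepsilon)}$. Its duration $\tau$ and its pass probability $p_k(z)$ in state $k$ therefore satisfy
\begin{equation}\label{eq:test}
\E_j^Fe^{\gamma'\tau}\le C\bigl(1+e^{U(\gamma'+2\varepsilon-f_j)}\bigr),\qquad p_k(z)\ge\tfrac12e^{-L-U(f_k+\varepsilon)}.
\end{equation}
Moreover, $p_k(z)\ge1/2$ if $Q=F_k$.

The \emph{final policy} selects at most one pair at date zero, choosing $(k,z)$ with probability $\pi_k(z)=D_k(z)/p_k(z)$. It runs the selected test and the base policy on the same signals until both have ended. It reports $z$ if the test passes, and the base policy's report otherwise.

\paragraph{Feasibility.}
Let $\Pi=\sum_{k,z}\pi_k(z)$. Pairs with $Q=F_k$ contribute at most $2K\eta$. For the other pairs, a class has $D_k$-mass at most $2e^{-nr_k}$. By \eqref{eq:test} and Lemma~\ref{lem:cert}(a), it contributes at most $Ce^{-n\delta/2}$ if $\varepsilon$ is small. Summing over classes with $n\ge n_0$ shows that $\Pi\to0$ as $n_0\to\infty$.

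\paragraph{Output.}
In state $k$, the pair $(k,z)$ is selected and passes with probability exactly $D_k(z)$. By \eqref{eq:tube} and Lemma~\ref{lem:cert}(b), a passing sample has log-likelihood ratio at least $n(r_j-r_k+\delta/2)$ for $k$ against $j\ne k$, when $\varepsilon$ is small and $n_0$ is large. Since $H_k(z)=e^{n(r_j-r_k)}H_j(z)$, the pair is selected and passes in state $j$ with probability at most $2e^{-n_0\delta/2}H_j(z)$.

The selection is independent of the base policy, so overriding removes at most a fraction $\Pi$ of $O_i(z)$. Recalling that $O_i+D_i=\nu_i+\eta H_i$, the final output $O'$ satisfies
\[
|O_i'-\nu_i|\le\bigl(\eta+2\Pi+2Ke^{-n_0\delta/2}\bigr)H_i\le H_i/4
\]
for large $n_0$.

\paragraph{Cost.}
We have $e^{\gamma'N}\le e^{\gamma'N_0}+e^{\gamma'\tau}$. By \eqref{eq:test}, the tests contribute in state $j$ at most
\[
C\Pi+C\sum_{k,z}H_k(z)\,e^{U(\gamma'+3\varepsilon+f_k-f_j)}\le C+C\sum_{k,z}H_j(z)\,e^{n[t(\gamma'+3\varepsilon)-g_j]} .
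\]
By Lemma~\ref{lem:cert}(c), the bracket is at most $\max\{\gamma,r_j\}-\delta/2$ when $\varepsilon$ and $\gamma'-\gamma$ are small. Take $\gamma''\ge\gamma-\delta/2$. For each $k$, the records with $r_j\le\gamma$ then add at most $M_j$ to the sum. A class with $r_j>\gamma$ has $H_j$-mass at most $e^{-nr_j}$, so these classes add at most $\sum_n(n+1)^Ce^{-n\delta/2}\le C$.

Thus the final policy satisfies \eqref{eq:goal}, uniformly over admissible $\nu$. Lemma~\ref{lem:exact} completes the proof. The constants were chosen in the order $\rho$; then $\delta,\varepsilon_1,\delta_0$; then $\gamma',\gamma'',\varepsilon$; then $L$; and finally $n_0$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:reproduce} for $\gamma\in\{0,\infty\}$}

Here $F$ and $G$ are regular sources. This includes single experiments.

\subsection{Covering a block}

The next proof adapts the doubling of variables of Crandall and Lions (1984).

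\begin{lemma}[Covering]\label{lem:cover}
Let $\rho>\sup_{\alpha\in\Delta}d_G(\alpha)/d_F(\alpha)$. For all large $n$, every $n$-step block $H$ of $G$, and every history of $F$, some policy takes at most $\rho n$ further observations of $F$ and satisfies $O_i\le e^{C\sqrt n}H_i$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:regular} and \eqref{eq:bounds}, there are integers $m_F<\rho m_G$ with $d_F^{m_F}(\alpha;h)\ge d_G^{m_G}(\alpha;h')$ for all $\alpha\in\Delta$ and all $h,h'$. Let $\mathcal G$ be the set of all $m_G$-step blocks of $G$. Then, for each $\alpha\in\Delta$ and after each history, $F$ has an $m_F$-step block $A$ with
\begin{equation}\label{eq:onestep}
\psi_A(\alpha)\le\inf_{B\in\mathcal G}\psi_B(\alpha)\le0 .
\end{equation}
We use $J=\lceil n/m_G\rceil$ such blocks, and put $R=\sqrt J$. By the minimax theorem for finite games, it suffices to find, for arbitrary weights $\omega_i(z)>0$, a policy with
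\begin{equation}\label{eq:dual}
\sum_{i,z}\omega_i(z)O_i(z)\le e^{CR}\sum_{i,z}\omega_i(z)H_i(z).
\end{equation}

\emph{The loss under $G$.} Write $\log B(o)=(\log B_i(o))_i$ for an outcome $o$ of a block. These vectors are uniformly bounded. For $x\in\R^K$, define
\begin{equation}\label{eq:bellman}
e^{v_J(x)}=\min_z\sum_i\omega_i(z)e^{x_i},\qquad e^{v_t(x)}=\inf_{B\in\mathcal G}\sum_oe^{v_{t+1}(x+\log B(o))}\quad(0\le t<J).
\end{equation}
Following the strategy behind $H$ and reporting its outcome shows that $e^{v_0(0)}\le\sum_{i,z}\omega_i(z)H_i(z)$. Each $v_t$ is nondecreasing and satisfies $v_t(x+a\one)=v_t(x)+a$. Hence $v_t$ is $1$-Lipschitz in the Euclidean norm, and $v_t\ge v_J-C(J-t)$.

\emph{A potential for $F$.} Let $p(l)=(l^+)^2/(2R)$, and define
\[
\Phi_s(x)=\min_{0\le t\le J,\ y\in\R^K}\Bigl\{v_t(y)+\frac{\|x-y\|^2}{2R}+p(s-t)\Bigr\}.
\]
Then $\Phi_0(0)\le v_0(0)$. Also $\Phi_J\ge v_J-CR$, because $v_t(y)\ge v_J(x)-\|x-y\|-C(J-t)$. We claim that for each $s<J$, each $x$, and each history, $F$ has a block $A$ with
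\begin{equation}\label{eq:super}
\sum_oe^{\Phi_{s+1}(x+\log A(o))}\le e^{\Phi_s(x)+C/R}.
\end{equation}

Let $(t,y)$ attain $\Phi_s(x)$, and put $\alpha=(x-y)/R$ and $l=s-t$. Minimality in $y$ gives
\[
v_t(y+\xi)\ge v_t(y)+\alpha\cdot\xi-\|\xi\|^2/(2R)\qquad\text{for all }\xi .
\]
Small multiples $\xi$ of $\pm\one$ show that $\sum_j\alpha_j=1$, and small positive multiples of $-e_j$ show that $\alpha_j\ge0$. So $\alpha\in\Delta$, and we choose $A$ as in \eqref{eq:onestep}. Using the same $(t,y)$ in $\Phi_{s+1}$ bounds the logarithm of the left side of \eqref{eq:super} by
\[
\Phi_s(x)+\psi_A(\alpha)+p(l+1)-p(l)+C/R .
\]
If $l<0$, then $p(l+1)=p(l)=0$, and the claim follows. If $l\ge0$, then $t<J$, and comparing $(t,y)$ with $(t+1,y+\xi)$ gives
\[
v_{t+1}(y+\xi)\ge v_t(y)+\alpha\cdot\xi-\|\xi\|^2/(2R)+p(l)-p(l-1).
\]
Substituting in \eqref{eq:bellman} yields $\inf_B\psi_B(\alpha)\le p(l-1)-p(l)+C/R$. The second differences of $p$ are at most $1/R$, so \eqref{eq:onestep} gives \eqref{eq:super}.

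\emph{The policy.} Let $x$ be the vector of log-probabilities of the new signals observed so far. Choose blocks as in \eqref{eq:super}, and after $J$ blocks report a minimizer in the definition of $v_J(x)$. The left side of \eqref{eq:dual} is the sum of $e^{v_J(x)}$ over signal paths. By \eqref{eq:super}, this is at most $e^{CR+CJ/R+v_0(0)}$. Since $J/R=R$, this proves \eqref{eq:dual}.
\end{proof}

\subsection{Verifying a block}

\begin{lemma}[Reaching an evidence target]\label{lem:reach}
Fix $s,\delta>0$ and a state $k$. Suppose that $|x_j|\le\Lambda$ for $j\ne k$, that $r\ge0$, and that
\[
s\,d_F(\alpha^\beta)\ge\beta\cdot(x+\delta\one)-r\qquad\text{for all }\beta\ge0 .
\]
For all large $n$ and after any history, there is a strategy with at most $sn$ observations such that the event
\[
\{\text{the log-likelihood ratio for $k$ against $j$ is at least $nx_j$ for all }j\ne k\}
\]
has probability at least $\exp\{-(nr+\log2)/(1-e^{-bn})\}$ in state $k$. If $r=0$, the probability is at least $1-e^{-bn}$. These bounds are uniform in $x$ and $r$.
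\end{lemma}

\begin{proof}
Choose $m$ with $s\varepsilon_m\le\delta/2$. After every history, Lemma~\ref{lem:tilt} gives a randomized $m$-step strategy and a tilted law for its signals, with expected divergence from the state-$k$ law at most $mr/s$ and expected log-likelihood ratios at least $m(x_j+\delta/2)/s$. Use these for $\lfloor sn/m\rfloor$ consecutive blocks, and let $\mathbb Q$ be the resulting tilted law.

By the chain rule, $\KL{\mathbb Q}{\Prob_k}\le nr$. By Azuma's inequality, the event $S$ in the statement has $\mathbb Q(S)\ge1-e^{-bn}$. Data processing gives $\mathbb Q(S)\log(1/\Prob_k(S))-\log2\le nr$, which is the first bound. If $r=0$, then $\mathbb Q=\Prob_k$.
\end{proof}

\begin{lemma}[Verification]\label{lem:verify}
Let $\rho>\rho_0$ and let $n$ be large. Fix a state $k$, an $n$-step block $H$ of $G$, and a history of $F$. Each outcome $y$ of $H$ can be assigned a test on $F$, which passes with probability $p(y)>0$ in state $k$, such that:
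\begin{enumerate}
\item[(a)] in state $j$, the test passes with probability at most $p(y)H_j(y)/H_k(y)$;
\item[(b)] $\sum_yH_k(y)/p(y)\le1+e^{-bn}$;
\item[(c)] every test takes at most $Cn$ observations, and the tests that take more than $\rho n$ contribute at most $e^{-bn}$ to the sum in (b). If $\rho>\rho_\infty$, no test takes more than $\rho n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j(y)=n^{-1}\log(H_k(y)/H_j(y))$. Each test is a strategy from Lemma~\ref{lem:reach} with $x=x(y)$, and passes on the event described there. Then (a) follows by a change of measure.

For a small $\delta>0$, call $y$ \emph{ordinary} if $\beta\cdot x(y)\le I_G(k,\beta)+\delta|\beta|$ for all $\beta\ge0$. Cut the block into pieces of a large fixed length, and apply \eqref{eq:klrate} to the conditional means of their log-likelihood ratios. Azuma's inequality then shows that the other outcomes have $H_k$-probability at most $e^{-b_0n}$, for some $b_0>0$. Since $\rho>\rho_0$ and $\delta$ is small, an ordinary outcome satisfies
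\[
\rho\,d_F(\alpha^\beta)\ge\rho I_F(k,\beta)\ge\beta\cdot(x(y)+\delta\one).
\]
Lemma~\ref{lem:reach} with $s=\rho$ and $r=0$ gives $p(y)\ge1-e^{-bn}$. By \eqref{eq:bounds}, the same holds for all other outcomes with $s$ a large constant. This proves everything except the last sentence of (c).

Suppose now that $\rho_\infty<\rho_1<\rho$. Group the non-ordinary outcomes into cells according to the integer parts of the coordinates of $nx(y)$. There are polynomially many cells. Consider a cell with $H_k$-probability $e^{-nr}$, so that $r\ge b_0$. Since $\sum_yH_k(y)e^{n\beta\cdot x(y)}=e^{d_H(\alpha^\beta)}$, each $y$ in the cell satisfies
\[
\beta\cdot x(y)-r\le d_G(\alpha^\beta)+(\varepsilon_n+1/n)|\beta|\le\rho_1d_F(\alpha^\beta).
\]
By \eqref{eq:bounds}, a small $\varepsilon>0$ satisfies $\varepsilon\beta\cdot(x(y)+\one)\le(\rho-\rho_1)d_F(\alpha^\beta)$. Adding this to $1-\varepsilon$ times the previous display gives
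\[
\rho\,d_F(\alpha^\beta)\ge\beta\cdot(x(y)+\varepsilon\one)-(1-\varepsilon)r .
\]
Lemma~\ref{lem:reach} now yields a test with at most $\rho n$ observations and $p(y)\ge e^{-(1-\varepsilon/2)nr}$. The cell contributes at most $e^{-\varepsilon b_0n/2}$ to the sum in (b), as required.
\end{proof}

\subsection{Building the record}

Fix $\rho_\gamma<\rho<\rho'<\rho''<1$ and put $\varepsilon=\rho'-\rho$. Choose an integer $M$ with $\rho'+\rho M\le\rho'M$. Let $n(t)=n_0+\lfloor\sqrt t\rfloor$, where $n_0$ is large.

Fix an admissible $\nu$. Continue the policy for $G$ beyond its stopping time with a fixed instrument, and extend $\nu_k$ beyond that time using the state-$k$ transitions of $G$. Write $G_k(\cdot\mid y)$ for the state-$k$ law of the continuation of a prefix $y$. The density of $\nu_k$ with respect to the state-$k$ law lies in $[\frac12,\frac32]$, so
\begin{equation}\label{eq:three}
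\tfrac13G_k(\cdot\mid y)\le\nu_k(\cdot\mid y)\le3G_k(\cdot\mid y).
\end{equation}

The policy for $F$ lengthens a prefix in rounds. As soon as the prefix contains a complete record, it stops and reports that record. A round at a prefix $y$ of length $t$ uses $n=n(t)$ and has three stages.
\begin{enumerate}
\item \emph{Guess.} For each pair $\{i,j\}$, spend $\lfloor\varepsilon n/K^2\rfloor$ observations on a block that maximizes $d(\frac12e_i+\frac12e_j)$, and let the state with the larger likelihood win. Guess a state $k$ that wins all its comparisons, or any state if none does. In every state, the guess is wrong with probability at most $e^{-bn}$.
\item \emph{Propose and verify.} Apply Lemma~\ref{lem:verify} to $k$ and the next $n$ steps of the policy for $G$. Propose the block $y'$ with probability $(1-3e^{-bn})\nu_k(y'\mid y)/p(y')$. By part (b) and \eqref{eq:three}, these probabilities sum to at most one. Run the test for $y'$. If it passes, append $y'$ and end the round.
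\item \emph{Cover.} If nothing was proposed or the test failed, apply Lemma~\ref{lem:cover} to the next $Mn$ steps of the policy for $G$, and append its output. This takes at most $\rho Mn$ observations if $\gamma=\infty$. If $\gamma=0$, use that lemma with a large constant in place of $\rho$.
\end{enumerate}

\paragraph{Output.}
Fix the state $i$ and condition on everything before the round. Given the guess $i$, stage 2 appends $y'$ with probability $(1-3e^{-bn})\nu_i(y'\mid y)$. Given any other guess, it does so with probability at most $9\nu_i(y'\mid y)$, by Lemma~\ref{lem:verify}(a) and \eqref{eq:three}. So stage 2 appends $y'$ with probability between $(1-e^{-bn})\nu_i(y'\mid y)$ and $(1+e^{-bn})\nu_i(y'\mid y)$, for a smaller $b$.

It follows that stage 3 is reached with probability at most $e^{-bn}$. It then appends a given $y''$ with total probability at most $3e^{-bn+C\sqrt{Mn}}\nu_i(y''\mid y)$. Reducing $b$ again, this is at most $e^{-bn}\nu_i(y''\mid y)$.

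These bounds hold after every history of $F$. Backward induction on the prefix therefore shows that, from a prefix $y$ of length $t$, the final report is $z$ with probability between
\[
\nu_i(z\mid y)\prod_{t'\ge t}\bigl(1-e^{-bn(t')}\bigr)\qquad\text{and}\qquad\nu_i(z\mid y)\prod_{t'\ge t}\bigl(1+2e^{-bn(t')}\bigr).
\]
Both products tend to one as $n_0\to\infty$. Hence $|O_i-\nu_i|\le\nu_i/6\le H_i/4$ for large $n_0$.

\paragraph{Duration.}
Let $Y$ be the reported record, and let $T'$ be the length of the final prefix. The last round starts before $T(Y)$, so $T'\le T(Y)+Mn(T(Y))$. Hence $\rho'T'\le\rho''T(Y)+C$.

If $\gamma=\infty$, the choice of $M$ ensures that every round uses at most $\rho'$ observations per appended signal. Thus $N\le\rho''T(Y)+C$ on every path.

If $\gamma=0$, call a round \emph{long} if it uses more than $\rho'n$ observations. This requires a wrong guess, a test longer than $\rho n$, or stage 3. Given the past, a round is therefore long with probability at most $e^{-bn}$, and it always uses at most $Cn$ observations. Let $X$ be the total duration of the long rounds. For a small $\theta>0$, backward induction gives
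\[
\E_i^Fe^{\theta X}\le\prod_{t\ge0}\bigl(1+e^{(\theta C-b)n(t)}\bigr)\le C,
\]
and $N\le\rho''T(Y)+C+X$.

These bounds are uniform in $\nu$, so they hold for the mixture in Lemma~\ref{lem:exact}, under which $Y$ has law exactly $H$. Put $X=0$ when $\gamma=\infty$. By convexity,
\[
c(N)\le\rho''c(T(Y))+(1-\rho'')\,c\Bigl(\frac{C+X}{1-\rho''}\Bigr).
\]
The last term is constant when $\gamma=\infty$, and is at most $Ce^{\theta X}$ when $\gamma=0$. Taking expectations proves \eqref{eq:main}.\hfill$\square$

\section{Necessity in Theorems~\ref{thm:rank} and~\ref{thm:dynamic}}\label{app:necessity}

Suppose that $F$ large-budget dominates $G$ with threshold $\bar B$. We show that $\rho_\gamma\le1$. The first lemma is Blackwell's separation argument, used as in LL.

\begin{lemma}\label{lem:sep}
Let a bounded policy for $G$ with finitely many reports have stopping time $T$ and terminal experiment $H$.
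\begin{enumerate}
\item[(a)] If $\mu$ has full support and $B\ge\max\{\bar B,\sum_j\mu_j\E_j^Gc(T)\}$, then $H$ is a limit of terminal experiments of policies for $F$ with $\sum_j\mu_j\E_j^Fc(N)\le B$. Under caps, the same holds for $B\ge\bar B$ with the constraints $T\le B$ and $N\le B$.
\item[(b)] If $B_j\ge\max\{\bar B,\E_j^Gc(T)\}$ for all $j$, then some policy for $F$ has $H/2\le O\le2H$ and $\E_j^Fc(N)\le KB_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the reports that have probability zero. The terminal experiments on the remaining reports that are feasible for $F$ form a convex set. If $H$ were outside its closure, some functional $\sum_{j,z}\omega_j(z)O_j(z)$ would be strictly larger at $H$ than its supremum over the set. The payoffs $u(z,j)=\omega_j(z)/\mu_j$ would then contradict dominance. For (b), apply (a) with $\mu_j$ proportional to $1/B_j$ and $B=K/\sum_jB_j^{-1}$.
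\end{proof}

\subsection{The simplex, for $0<\gamma<\infty$}

Suppose that $d_F(\alpha)<\lambda\gamma<\min\{d_G(\alpha),\gamma\alpha_j\}$ for some $\alpha\in\Delta$, state $j$, and $\lambda>0$. By \eqref{eq:gibbs}, choose $Q$ such that $f=r^F(Q)$ has $\alpha\cdot f=d_F(\alpha)$. Choose $\varepsilon>0$ so that $\delta:=\gamma-(d_F(\alpha)+\varepsilon)/\lambda$ is positive.

Sample $G$ until the first date $t$ at which the type $P_t$ satisfies $t\,r_l^G(P_t)\ge n(f_l+\varepsilon)$ for some $l$, and report such an $l$. This happens by date $Cn$. The bounds on types give
\[
H_l(l)\le e^{-n(f_l+\varepsilon)+o(n)} .
\]
While the policy continues, $r=r^G(P_t)$ satisfies $t\,r\le n(f+\varepsilon\one)$. Since $\alpha\cdot r\ge d_G(\alpha)\ge\lambda\gamma$ and $\alpha-\lambda e_j\ge0$,
\[
\lambda t(\gamma-r_j)\le t(\alpha-\lambda e_j)\cdot r\le n\bigl(d_F(\alpha)-\lambda f_j+\varepsilon\bigr)=\lambda n(\gamma-f_j-\delta).
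\]
The right side is positive. Summing over dates and types gives $\E_j^Gc(T)\le e^{n(\gamma-f_j-\delta)+o(n)}$. By Lemma~\ref{lem:sep}(b), some policy for $F$ has $O\le2H$ and obeys the same bound on its cost in state $j$.

Condition on the first $n$ signals of $F$ having a given type nearest to $Q$. One of the $K+1$ events $\{N>n\}$ and $\{N\le n,\text{ report }l\}$ has conditional probability at least $1/(K+1)$, in all states. In the first case, $\E_j^Fc(N)\ge e^{n(\gamma-f_j)-o(n)}$. In the second, $O_l(l)\ge e^{-nf_l-o(n)}$. Both are impossible for large $n$. Hence $d_F\ge d_G^\gamma$ on $\Delta$.

\subsection{The cones, for $0<\gamma<\infty$}

Fix $k$ and $P$, and let $r=r^G(P)$. The inner minimum in \eqref{eq:trunc} is continuous in $P$, so we may assume that $P$ has full support. Run the test \eqref{eq:tube} with $G$ and $P$ in place of $F$ and $Q$, with length $n$, and with $n^{2/3}$ on the right side. It passes with probability tending to one under $P$. By a change of measure,
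\[
H_j(\text{pass})=e^{-nr_j+o(n)},\qquad\E_j^Gc(T)\le e^{n(\gamma-r_j)^++o(n)}\qquad\text{for all }j .
\]
Lemma~\ref{lem:sep}(b) gives a policy for $F$ with the same estimates.

By Markov's inequality, $\Prob_k^F(N>Cn)$ is negligible relative to $O_k(\text{pass})$ when $C$ is large. So for some $t\le C$ and some type $Q$, the event that the policy stops at date $tn$ with type $Q$ and reports a pass has state-$k$ probability at least $e^{-nr_k-o(n)}$. Write its probability in state $j$ as $e^{-nv_j}$. The event is a state-independent fraction of a type class, so $v=t\,r^F(Q)+\theta\one$ for some $\theta\ge0$.

Pass to a subsequence along which $t$, $Q$, and $\theta$ converge. In the limit,
\[
v_k=r_k,\qquad v\ge r,\qquad\gamma t-v_j\le(\gamma-r_j)^+\quad\text{for all }j .
\]
The last inequality with $j=k$ shows that $t'=\max\{t,1\}$ lies in the range of \eqref{eq:trunc}. Moreover, $v\ge r^{(t')}$, with equality in coordinate $k$. For $\alpha\in C_k$, \eqref{eq:gibbs} then gives
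\[
-\alpha\cdot r^{(t')}\le-\alpha\cdot v\le t\,d_F(\alpha)\le t'd_F(\alpha).
\]
Hence $d_F\ge d_G^\gamma$ on $C_k$.

\subsection{Regular sources}

\paragraph{The case $\gamma=0$.}
Fix $k$, $\beta$, and $\varepsilon\in(0,1)$. Let $H$ be an initial $n$-step block of $G$ that maximizes $\sum_j\beta_jI_{kj}(H)$. Apply Lemma~\ref{lem:sep}(a) with $B=c(n)$ and $\mu_k=1-\varepsilon$. By convexity, the approximating policies satisfy
\[
c(\E_k^FN)\le\E_k^Fc(N)\le\frac{c(n)}{1-\varepsilon}\le c\Bigl(\frac n{1-\varepsilon}\Bigr),
\]
so $\E_k^FN\le n/(1-\varepsilon)$. Prolong each policy to the next multiple of $m$. Data processing, the chain rule, and \eqref{eq:klrate} give
\[
\sum_j\beta_jI_{kj}(O)\le\bigl(I_F(k,\beta)+\varepsilon_m|\beta|\bigr)\bigl(\E_k^FN+m\bigr).
\]
Let $O\to H$, then $n\to\infty$, then $m\to\infty$ and $\varepsilon\to0$. We obtain $I_G(k,\beta)\le I_F(k,\beta)$.

\paragraph{The case $\gamma=\infty$.}
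Fix $\alpha$ and $\varepsilon>0$, and let $H$ be an initial $n$-step block of $G$ that maximizes $d_H(\alpha)$. We claim that, for infinitely many $n$, some policy for $F$ has $N\le(1+\varepsilon)n$ and $H/3\le O\le3H$.

Under caps, this is Lemma~\ref{lem:sep}(a). Under a cost, $c((1+\varepsilon)n)\ge e^{2\Lambda n}c(n)$ for infinitely many $n$, since otherwise $\log c(n)=O(n)$. For these $n$, the policy from Lemma~\ref{lem:sep}(b) with $B_j=c(n)$ runs past $(1+\varepsilon)n$ with probability at most $Ke^{-2\Lambda n}$ in each state. Every outcome of $H$ has probability at least $e^{-\Lambda n}$, so cutting the policy off at that date proves the claim.

Now $|d_O(\alpha)-d_H(\alpha)|\le\log3\cdot\sum_j|\alpha_j|$. By data processing, $d_O(\alpha)\le d_F^{\lfloor(1+\varepsilon)n\rfloor}(\alpha;\varnothing)$. Dividing by $n$ gives $d_G(\alpha)\le(1+\varepsilon)d_F(\alpha)$, and $\varepsilon$ is arbitrary.\hfill$\square$

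\section{Remaining Proofs}\label{app:other}

\subsection{Proof of Theorem~\ref{thm:small}}

Write $r=r^E$, and define $n$ by $\kappa=e^{-(1+\chi)n}$. We show that the loss in \eqref{eq:small} is $e^{-n+o(n)}$.

For the upper bound, let $S_t$ be the set of states $j$ in the support of the prior with $t\,r_j(P_t)<n$, where $P_t$ is the current type. Stop as soon as $S_t$ is not undecided, and take an action that is optimal throughout $S_t$. An undecided set has at least two states, so $T\le Cn$. In state $j$, an error requires $j\notin S_T$, which has probability at most $e^{-n+o(n)}$. While the policy continues, every $l$ in the support has $r_l\ge\min_{j\in S_t}r_j$, and so
\[
t(\gamma-r_l)\le t\chi\max_{j\in S_t}r_j\le\chi n .
\]
The expected sampling cost is therefore at most $\kappa e^{\chi n+o(n)}=e^{-n+o(n)}$.

For the lower bound, let $S$ and $P$ attain $\chi$, and put $t=\lfloor n/\max_{j\in S}r_j(P)\rfloor$. Take any policy, and condition on the first $t$ signals having a given type nearest to $P$. With conditional probability bounded away from zero, the policy either continues past $t$ or has taken one particular action. Continuing costs at least $\kappa e^{\chi n-o(n)}$ in the state of $S$ with the smallest $r_j(P)$. The action is suboptimal in some state of $S$, where the type has probability at least $e^{-n-o(n)}$. This proves \eqref{eq:small}.

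The inequalities $\chi_F(S)<\chi_G(S)$ are thus sufficient, since the two values coincide when information has no value. For necessity, fix $S$. Let the prior have support $S$, and for each $j\in S$ let there be an action that pays $0$ in state $j$ and $1$ otherwise. Then $S$ is the only undecided set, and \eqref{eq:small} gives $\chi_F(S)\le\chi_G(S)$.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:index}}

As $\gamma$ rises, the range of $t$ in \eqref{eq:trunc} shrinks and each $r_j^{(t)}$ weakly rises. So $d_G^\gamma$ is nondecreasing in $\gamma$. It is at most $d_G$, with equality when $\gamma\ge K\Lambda$. Appendix B showed that $\rho_\gamma\ge\rho_0$.

Consider the limit $\gamma\downarrow0$, first on $\Delta$. If $w(\alpha)\ge\sqrt\gamma$, the ratio $d_G^\gamma/d_F$ is $O(\sqrt\gamma)$ by \eqref{eq:bounds}. Otherwise $\alpha$ is near a vertex $e_k$, where $d_E(\alpha)=\sum_{j\ne k}\alpha_jI_{kj}(E)+O(w(\alpha)^2)$, so the ratio is at most $\rho_0+O(\sqrt\gamma)$.

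On $C_k$, take $t=\max\{1,r_k/\gamma\}$ in \eqref{eq:trunc}, and let $P'=P/t+(1-1/t)G_k$ and $r'=r^G(P')$. Then
\begin{equation}\label{eq:mix}
r_k'\le r_k/t\le\gamma,\qquad(r_j-r_k)/t\le r_j'-r_k'\le I_{kj}(G)+O(\sqrt\gamma),
\end{equation}
by convexity and Pinsker's inequality. Since $r_j^{(t)}/t\le r_j/t+\gamma$, we get $d_G^\gamma(\alpha^\beta)\le\sum_j\beta_j(I_{kj}(G)+O(\sqrt\gamma))$. Also $d_F(\alpha^\beta)\ge\sum_j\beta_jI_{kj}(F)$. Hence $\rho_\gamma\le\rho_0+O(\sqrt\gamma)$.

With two states, it remains to show that distributions with $r_k>\gamma$ can be dropped from \eqref{eq:trunc}. Take $t=r_k/\gamma$. If $r_j<r_k$, then $r_j^{(t)}\le r_k$, so $-\alpha\cdot r^{(t)}/t$ is negative and $P=G_k$ does better. If $r_j\ge r_k$, then $r^{(t)}=r$, and \eqref{eq:mix} gives $-\alpha\cdot r/t\le-\alpha\cdot r'$. This yields \eqref{eq:binary}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:hmm}}

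The convexity argument below is in the spirit of Platzman (1980). Let $\varepsilon\in(0,1)$ be a lower bound on all initial and transition probabilities. In every state and after every history, the conditional law of $\xi$ belongs to $\mathcal B=\{\varphi:\varphi\ge\varepsilon\one\}$. The probability of a path is linear in the starting law $\varphi$, so it varies over $\mathcal B$ by a factor of at most $1/\varepsilon$.

Fix $\alpha$, with largest coordinate $\alpha_k$, and write $w=w(\alpha)$. For a path $y$, let $\Gamma(y)=\prod_{j\ne k}(\Prob_j(y)/\Prob_k(y))^{\alpha_j}$, computed from the initial laws. Replacing these by other laws in $\mathcal B$ changes $\Gamma$ by a factor $e^{O(w)}$. So does deleting the first or the last step of $y$.

Suppose that $\alpha\in C_k$. Let $\Psi_m(\varphi)$ be the largest expectation of $\Gamma$ over $m$-step strategies in state $k$, starting from an arbitrary law $\varphi$. Then $\Psi_m$ is convex, and $d_E^m(\alpha;h)=\log\Psi_m(\varphi)+O(w)$, where $\varphi\in\mathcal B$ is the state-$k$ law after $h$.

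We claim that $\log\Psi_m$ varies by $O(w)$ over $\mathcal B$, uniformly in $m$. It varies by at most $\log(1/\varepsilon)$, so we may assume that $w$ is small. Let $\bar\Psi$ be the maximum of $\Psi_m$ over all laws. Conditioning on the first step gives
\[
\bar\Psi\le e^{O(w)}\max_{\mathcal B}\Psi_{m-1}\le e^{O(w)}\max_{\mathcal B}\Psi_m .
\]
Given any $\varphi$, each element of $\mathcal B$ can be written as $\varepsilon\varphi+(1-\varepsilon)\varphi'$. By convexity, $\bar\Psi\le e^{O(w)}\bigl(\varepsilon\Psi_m(\varphi)+(1-\varepsilon)\bar\Psi\bigr)$. Thus $\Psi_m(\varphi)\ge(1-O(w))\bar\Psi$, which proves the claim. For $\alpha\in\Delta$, use minima and concavity, with the inequalities reversed.

Consequently $\sup_hd_E^m(\alpha;h)-\inf_hd_E^m(\alpha;h)=O(w)$. The supremum is subadditive in $m$ and the infimum is superadditive. By Fekete's lemma, both lie within $O(w)$ of $m\,d_E(\alpha)$ for a common limit $d_E(\alpha)$. Hence $\varepsilon_m=O(1/m)$.\hfill$\square$

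\subsection{Theorem~\ref{thm:rank} for general signals}

Let $E$ have bounded log-likelihood ratios on a standard Borel space. In \eqref{eq:trunc}, take the supremum over all $P$ with finite divergences. Place a fine grid on the values of the vector $(dE_j/dE_1)_j$. Reporting only the grid cell gives a finite garbling $E^-$ of $E$. Splitting the vector among the corners of its cell, in a way that preserves its mean, gives a finite experiment $E^+$ of which $E$ is a garbling. In each state, the signals of $E$ and $E^\pm$ are coupled so that their log-likelihood ratios differ by at most a prescribed $\varepsilon$. Hence $d_E$ changes by at most $\varepsilon w$, and each $I_{ij}$ by at most $\varepsilon$.

Transporting $P$ through the state-$k$ coupling, in either direction, does not increase $r_k$ and changes each $r_j-r_k$ by at most $\varepsilon$. The inner minimum in \eqref{eq:trunc} changes by at most $\varepsilon w(\alpha)$ under such changes of the differences. It is also nonincreasing in $r_k$ for fixed differences: adding $\theta\one$ to $r$, with $\theta\ge0$, enlarges the range of $t$, raises $r_k^{(t)}$ by $\theta$, and raises each other $r_j^{(t)}$ by at most $\theta$. So $d_E^\gamma$ also changes by at most $\varepsilon w$.

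By \eqref{eq:bounds}, both $\rho_\gamma(F^-\to G^+)$ and $\rho_\gamma(F^+\to G^-)$ converge to $\rho_\gamma(F\to G)$ as $\varepsilon\to0$. Values are monotone under garbling. The finite theorem applied to the first pair gives sufficiency, and applied to the second gives necessity.\hfill$\square$

\subsection{The example of Section~\ref{sec:example}}

At $\alpha=(1-s,s)$,
\[
e^{\psi_F}-e^{\psi_G}=0.0999\cdot999^{-s}-0.75\cdot3^{-s}+0.9-0.25\cdot3^s+0.0001\cdot999^s .
\]
A sum of five exponentials has at most four real zeros, counted with multiplicity. Here they are $0$, $s_0$, $1-s_0$, and $1$. So $d_F<d_G$ on $(s_0,1-s_0)$, and $d_F>d_G$ at every other point that is not a zero. The ratio $d_G/d_F$ tends to about $0.549/0.689$ at $s=0$ and $s=1$, and to $\log3/\log999$ at infinity. Both curves are symmetric about $\frac12$, and $d_F(s)/(1-s)$ increases on $[0,\frac12]$. It follows that $\rho_\gamma<1$ for $\gamma<\gamma^*$ and $\rho_\gamma>1$ for $\gamma>\gamma^*$.

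For small costs, $\chi=\chi_E(\Theta)$ solves $\min_P\{\min_jr_j+\chi\max_jr_j\}=\gamma$. By \eqref{eq:gibbs} and symmetry, the left side equals
\[
(1+\chi)\,d_E\Bigl(\min\Bigl\{\frac{\chi}{1+\chi},\frac12\Bigr\}\Bigr).
\]
This is increasing in $\chi$, and is larger for $F$ than for $G$ exactly when $\chi/(1+\chi)<s_0$. Hence $\chi_F<\chi_G$ for $\gamma<\gamma^*$, and $\chi_F>\chi_G$ for $\gamma>\gamma^*$.\hfill$\square$

\end{document}
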